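\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\RN}{{\mathbb{R}^N}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\D}{\mathbf{D}}
\newcommand{\n}{\nabla}
\newcommand{\eps}{\varepsilon}
\newcommand{\irn}{\int_{\RN}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Lip}{Lip}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title[The Born-Infeld equation via a two-point maximum principle]
{On the electrostatic Born-Infeld equation\\ via a two-point maximum principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

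\begin{document}

\begin{abstract}
Bonheure, d'Avenia and Pomponio proved that the minimizer of the electrostatic
Born-Infeld action in $\RN$ is a strictly spacelike weak solution of the
Euler-Lagrange equation whenever the charge density is locally bounded. Their
proof relies on the regularity theory of Bartnik and Simon. We replace that
theory by one application of the maximum principle to a function of two points,
carried out directly on the minimizer. We also give self-contained proofs of
their theorems on radial charges and on finitely many point charges.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In Maxwell's electrostatics the field of a point charge has infinite energy.
Born and Infeld \cite{BI} removed this defect by changing the Lagrangian so that
the strength of the field is bounded. In units where the bound is $1$, the
potential of a charge $\rho$ should satisfy
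\begin{equation}\label{BI}\tag{$\mathcal{BI}$}
-\dv\left(\frac{\n\phi}{\sqrt{1-|\n\phi|^2}}\right)=\rho\quad\text{in }\RN,
\qquad \lim_{|x|\to\infty}\phi(x)=0.
\end{equation}
Geometrically, \eqref{BI} prescribes the mean curvature of the graph of $\phi$
in Lorentz-Minkowski space, which explains the following terms.

\begin{definition}
A $1$-Lipschitz function $\phi$ is {\em strictly spacelike} in an open set if it
is $C^1$ and $|\n\phi|<1$ there. A segment $\overline{xy}$, $x\ne y$, is a
{\em light segment} of $\phi$ if $|\phi(x)-\phi(y)|=|x-y|$.
\end{definition}

We use the setting of Bonheure, d'Avenia and Pomponio \cite{BDP}. Let $N\ge3$ and
\[
\X=\{\phi\in D^{1,2}(\RN)\cap C^{0,1}(\RN)\mid \|\n\phi\|_\infty\le1\},
\]
with the distance $\|\n\phi-\n\psi\|_2$. Since $\X$ is only a convex set, we
specify that $\X^*$ consists of the linear functionals on the span of $\X$ whose
restriction to $\X$ is continuous. It contains the dual of $D^{1,2}(\RN)$ and,
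by \eqref{sup} below, all finite measures. For $\rho\in\X^*$ the action is
\[
I(\phi)=I_\rho(\phi)=\irn G(\n\phi)\,dx-\langle\rho,\phi\rangle,
\qquad G(p)=1-\sqrt{1-|p|^2}.
\]

\begin{definition}
A function $\phi\in\X$ is a {\em weak solution} of \eqref{BI} if
\[
\irn\frac{\n\phi\cdot\n\psi}{\sqrt{1-|\n\phi|^2}}\,dx=\langle\rho,\psi\rangle
\qquad\text{for all }\psi\in\X.
\]
\end{definition}

We prove all four theorems stated in the introduction of \cite{BDP}, and we keep
their numbers. The first two are elementary.

\begin{theorem}\label{th:min}
For each $\rho\in\X^*$ the action has exactly one minimizer $\phi_\rho$ in $\X$.
Equivalently, there is exactly one point at which its subdifferential contains $0$.
\end{theorem}

\begin{theorem}\label{th:rad}
If $\rho\in\X^*$ is invariant under $O(N)$, then $\phi_\rho$ is radial and is the
only weak solution of \eqref{BI}.
\end{theorem}

Without symmetry, the difficulty is that $\phi_\rho+t\psi$ may leave $\X$ unless
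$|\n\phi_\rho|$ stays away from $1$. The main theorem on extended charges, and
our main concern, is the following.

\begin{theorem}\label{th:bdd}
If $\rho\in L^\infty_{\rm loc}(\RN)\cap\X^*$, then $\phi_\rho$ is strictly
spacelike in $\RN$ and is the only weak solution of \eqref{BI}.
\end{theorem}

In \cite{BDP} this is deduced from two results of Bartnik and Simon: light
segments extend up to the boundary \cite[Theorem 3.2]{BS}, and minimizers are
strictly spacelike away from light segments \cite[Corollary 4.2]{BS}. The second
one carries the difficulty. It requires the solution of the Dirichlet problem
for smooth data, a monotonicity formula on Lorentzian balls, integral estimates
for second derivatives, and a passage to the limit. Integral methods have since
been developed for unbounded densities by Bonheure and Iacopetti \cite{BoI},
Haarala \cite{H}, Byeon, Ikoma, Malchiodi and Mari \cite{BIMM}, and De Filippis
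and Mingione \cite{DM}. These works reach charges that we do not treat. It is
also shown in \cite{BIMM} that, for a general measure, a minimizer need not be a
weak solution.

Our proof of Theorem \ref{th:bdd} uses none of these tools. We show that, for
small $\eps$, the Lipschitz bound improves locally to
\[
\phi_\rho(x)-\phi_\rho(y)\le |x-y|-\eps\big(R|x-y|+N|x-y|^2\big)+\frac\eps2|y-z|^2 .
\]
The choice $y=z$ then gives $|\n\phi_\rho(z)|\le1-\eps R$. The reason behind the
inequality is a comparison of orders: where it fails most, the concave term
contributes at order $\eps$ to the equation, and the charge only at order
$\eps^{3/2}$. Doubling the variables to obtain a modulus of continuity is the
method of Ishii and Lions \cite{IL}; see also Andrews and Clutterbuck \cite{AC}
for quasilinear equations. We know of no earlier use of it to prove strict
spacelikeness of these minimizers.

The estimate is local, so it applies between point charges as well. For distinct
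points $x_1,\dots,x_k$, put $P=\{x_1,\dots,x_k\}$ and
$\Gamma=P\cup\bigcup_{i\ne j}\overline{x_ix_j}$.

\begin{theorem}\label{th:pts}
Let $\rho=\sum_{i=1}^ka_i\delta_{x_i}$ with $a_i\in\R$. Then $\phi_\rho$ solves
\eqref{BI} in the sense of distributions in $\RN\setminus P$, and it is a smooth,
strictly spacelike classical solution in $\RN\setminus\Gamma$. Moreover, there is
$c_N>0$ such that, if $k=1$ or
\begin{equation}\label{small}
\sum_{i=1}^k|a_i|<c_N\min_{i\ne j}|x_i-x_j|^{N-1},
\end{equation}
then $\phi_\rho$ is a smooth, strictly spacelike classical solution in
$\RN\setminus P$, and $|\n\phi_\rho(x)|\to1$ as $x\to x_i$ whenever $a_i\ne0$.
\end{theorem}

Condition \eqref{small} covers both cases of \cite[Theorem 1.6]{BDP}, small
charges and distant charges. A condition of this form, with an explicit constant,
is due to Bonheure, Colasuonno and F\"oldes \cite{BCF}. The role of $\Gamma$ was
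observed by Kiessling \cite{K}. Besides \cite{BS}, the proof in \cite{BDP} calls
on Trudinger's theory of nonuniformly elliptic equations and on Ecker's theorem
on isolated singularities \cite{E}. We give direct arguments in place of both.

Section \ref{se:min} contains Theorem \ref{th:min} and one lemma on variations.
Theorems \ref{th:rad} and \ref{th:bdd} are proved, independently of each other,
in Section \ref{se:ext}, and Theorem \ref{th:pts} in Section \ref{se:pts}. We
quote only general tools: the Crandall-Ishii lemma, linear elliptic theory and,
in the last step of Section \ref{se:pts}, the Jacobi equation for the normal of a
hypersurface.

As for notation, $B_R(x)$ is an open ball, $B_R=B_R(0)$, and $\Lip_c$ is the space
of compactly supported Lipschitz functions on $\RN$. The letters $c,C$ stand for
positive constants. From now on we write $u=\phi_\rho$. Note that $-u=\phi_{-\rho}$.

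\section{The relaxed problem}\label{se:min}

\subsection{Functional setting and existence of the minimizer}

Let $\phi\in\X$ and $M=|\phi(x)|$. Then $|\phi|\ge M/2$ on $B_{M/2}(x)$, so
$M^{N+2^*}\le C\int_{B_{M/2}(x)}|\phi|^{2^*}$, where $2^*=2N/(N-2)$. By the
Sobolev inequality,
\begin{equation}\label{sup}
\|\phi\|_\infty^N\le C(N)\|\n\phi\|_2^2,\qquad \lim_{|x|\to\infty}\phi(x)=0 .
\end{equation}
Hence the truncations $\operatorname{sign}(\phi)(|\phi|-\delta)^+$ have compact
support. They tend to $\phi$ in $\X$ as $\delta\to0$. Mollifying them shows that
$C_c^\infty\cap\X$ is dense in $\X$.

\begin{proof}[Proof of Theorem \ref{th:min}]
Continuity at $0$ and scaling give
$|\langle\rho,\phi\rangle|\le C(1+\|\n\phi\|_2)$ on $\X$. We have
$G(p)\le|p|^2$, and $G(p)-|p|^2/2$ is nonnegative and convex, as its power series
shows. So $I$ is finite and bounded below, and
\[
\tfrac14\|\n\phi-\n\psi\|_2^2\le I(\phi)+I(\psi)-2I\big(\tfrac{\phi+\psi}2\big).
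\]
Thus a minimizing sequence is Cauchy in $\X$, which is closed in $D^{1,2}(\RN)$.
Its limit is a minimizer by Fatou's lemma. The same inequality gives uniqueness.
\end{proof}

\subsection{Admissible variations}

By convexity of $G$, every weak solution minimizes $I$, so $u$ is the only
candidate. The scaling argument in the next lemma is taken from \cite{BDP}.

\begin{lemma}\label{le:var}
For every $\rho\in\X^*$ we have $|\n u|<1$ a.e.\ and $\D:=\n G(\n u)\in L^1+L^2$.
The functional
\[
T(\psi)=\irn\D\cdot\n\psi\,dx-\langle\rho,\psi\rangle
\]
belongs to $\X^*$, and:
\begin{enumerate}
\item[(i)] $T(\psi)=0$ if $\psi\in\Lip_c$ and, for some $\theta<1$,
$|\n u|\le\theta$ a.e.\ on $\{\n\psi\ne0\}$;
\item[(ii)] if $T$ vanishes on $C_c^\infty(\RN)$, then $u$ is a weak solution.
\end{enumerate}
\end{lemma}

\begin{proof}
For $0<t<1$, convexity gives
\[
0\ge\frac{I(u)-I(tu)}{1-t}\ge
\irn\frac{t|\n u|^2}{\sqrt{1-t^2|\n u|^2}}\,dx-\langle\rho,u\rangle .
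\]
Letting $t\uparrow1$, we find that $|\n u|<1$ a.e.\ and $\D\cdot\n u\in L^1$.
Now $|\D|\le2|\n u|$ where $|\n u|\le1/2$, and $|\D|\le2\D\cdot\n u$ elsewhere.
So $\D\in L^1+L^2$, and $T$ is continuous on $\X$ by dominated convergence and the
Cauchy-Schwarz inequality. Assertion (ii) follows by density. In (i), we have
$u+t\psi\in\X$ for small $|t|$, and $T(\psi)$ is the derivative of $I(u+t\psi)$ at
$t=0$.
\end{proof}

\section{Weak solutions for radial or bounded charge densities}\label{se:ext}

\subsection{Radial charges}

We use the variations of \cite{BDP}, which go back to Serra and Tilli \cite{ST}.
An average over $O(N)$ replaces the variational inequality used in \cite{BDP}.

\begin{proof}[Proof of Theorem \ref{th:rad}]
By uniqueness $u$ is radial, so $T$ is invariant under $O(N)$. Being linear and
continuous on $\X$, it takes the same value on $\psi\in C_c^\infty\cap\X$ and on the
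average of $\psi$ over $O(N)$. It is therefore enough to show $T(\psi)=0$ when
$\psi$ is radial. Put
\[
\psi_n(x)=-\int_{|x|}^\infty\psi'(r)\,\mathbf 1_{\{|u'(r)|\le1-1/n\}}\,dr .
\]
Lemma \ref{le:var}(i) gives $T(\psi_n)=0$, and $\psi_n\to\psi$ in $\X$ because
$|u'|<1$ a.e.
\end{proof}

\subsection{Bounded charges}

For a vector $p$ and a symmetric matrix $X$, set
\[
F(p,X)=(1-|p|^2)\tr X+Xp\cdot p .
\]
If $\psi\in C^2$ and $|\n\psi|<1$, then
$\dv\n G(\n\psi)=(1-|\n\psi|^2)^{-3/2}F(\n\psi,\n^2\psi)$. We first check, by the
usual comparison argument, that $u$ satisfies the corresponding inequality in the
viscosity sense. At slope $1$ the inequality is a consequence of the constraint.

\begin{lemma}\label{le:visc}
Suppose that, in an open set $\Omega$, $\rho\in\X^*$ is a function with
$|\rho|\le\Lambda$. Let $u-\psi$ have a local maximum at $x\in\Omega$, with $\psi$
of class $C^2$ near $x$, and put $p=\n\psi(x)$, $X=\n^2\psi(x)$. Then
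\begin{equation}\label{visc}
|p|\le1\qquad\text{and}\qquad F(p,X)\ge-\Lambda(1-|p|^2)^{3/2}.
\end{equation}
\end{lemma}

\begin{proof}
For small $t>0$,
\[
-t|p|\le u(x-tp)-u(x)\le\psi(x-tp)-\psi(x)=-t|p|^2+\tfrac12t^2Xp\cdot p+o(t^2).
\]
Hence $|p|\le1$, and if $|p|=1$ then $F(p,X)=Xp\cdot p\ge0$.

Suppose that $|p|<1$ and that \eqref{visc} fails. After adding $|\cdot-x|^4$ and a
constant to $\psi$, we can find a small ball $B\Subset\Omega$ about $x$ such that
$|\n\psi|<1$ and $-\dv\n G(\n\psi)>\Lambda$ on $\overline B$, while $\psi>u$ on
$\partial B$ and $\psi(x)<u(x)$. Let $\zeta=(u-\psi)^+$ in $B$ and $\zeta=0$
elsewhere. Then $u-\zeta\in\X$, and convexity gives
\[
I(u)-I(u-\zeta)\ge\int_B\big(\n G(\n\psi)\cdot\n\zeta-\Lambda\zeta\big)\,dx>0 .
\]
This contradicts the minimality of $u$.
\end{proof}

We recall the Crandall-Ishii lemma \cite[Theorem 3.2]{CIL}, which is the second
derivative test for a sum of continuous functions. Write
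$(p,X)\in\overline J^{2,+}v(x)$ if $(x,p,X)$ is a limit of triples
$(x_n,\n\psi_n(x_n),\n^2\psi_n(x_n))$, where $\psi_n\in C^2$ and $v-\psi_n$ has a
local maximum at $x_n$. Let $v_1,v_2$ be continuous, and let
$v_1(x)+v_2(y)-\Phi(x,y)$ have a local maximum at a point $(x,y)$ near which $\Phi$
is $C^2$. The lemma states that for each $\kappa>0$ there are $X,Y$ with
$(\n_x\Phi,X)\in\overline J^{2,+}v_1(x)$, $(\n_y\Phi,Y)\in\overline J^{2,+}v_2(y)$ and
\begin{equation}\label{CI}
X\xi\cdot\xi+Y\eta\cdot\eta\le\n^2\Phi\,(\xi,\eta)\cdot(\xi,\eta)
+\kappa(|\xi|^2+|\eta|^2)\qquad\text{for all }\xi,\eta\in\RN .
\end{equation}
Here the derivatives of $\Phi$ are taken at $(x,y)$.

The next proposition is the heart of the paper.

\begin{proposition}\label{pr:key}
Suppose that, in $B=B_{2NR}(x_0)$, $\rho\in\X^*$ is a function with
$|\rho|\le\Lambda$, and that $\overline B$ contains no light segment of $u$ of
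length $R$. Then $\|\n u\|_{L^\infty(B_R(x_0))}<1$.
\end{proposition}

\begin{proof}
Let $z\in B_R(x_0)$, $f(t)=Rt+Nt^2$ and $\omega(t)=t-\eps f(t)$. We claim that, if
$\eps>0$ is small enough, independently of $z$, then
\begin{equation}\label{claim}
u(x)-u(y)\le\Phi(x,y):=\omega(|x-y|)+\frac\eps2|y-z|^2
\qquad\text{for }x,y\in\overline B,\ |x-y|\le R .
\end{equation}
Taking $y=z$, we then get $|\n u(z)|\le1-\eps R$ whenever $u$ is differentiable at
$z$, as required.

The claim is trivial when $x=y$. When $|x-y|=R$, it holds for small $\eps$ by the
hypothesis and compactness. So, if it fails, $u(x)-u(y)-\Phi(x,y)$ has a positive
maximum at a point with $t:=|x-y|\in(0,R)$. Since $u(x)-u(y)\le t$, at this point
\begin{equation}\label{near}
|y-z|^2\le2f(t)\le2tf'(t).
\end{equation}
As $2f(R)<N^2R^2$, both $x$ and $y$ lie in the open ball $B$. Put
\[
e=\frac{x-y}t,\qquad b=\eps(y-z),\qquad
p=\n_x\Phi=\omega'(t)e,\qquad q=\n_y\Phi=b-p .
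\]
Let $X,Y$ be given by the Crandall-Ishii lemma for $v_1=u$, $v_2=-u$ and
$\kappa=\eps^2$. Lemma \ref{le:visc} applies to $u$ and to $-u$, and \eqref{visc}
is preserved under limits. Hence $\alpha=\sqrt{1-|p|^2}$ and $\beta=\sqrt{1-|q|^2}$
are real, and
\begin{equation}\label{lower}
F(p,X)+F(q,Y)\ge-\Lambda(\alpha^3+\beta^3).
\end{equation}

Below, the constants in $O(\cdot)$ depend only on $N$ and $R$. For small $\eps$ we
have $0<\omega'<1$, so $\eps f'\le\alpha^2\le2\eps f'$. By \eqref{near},
$|b|^2\le2\eps t\alpha^2$. Also $|\alpha^2-\beta^2|\le2|b|$. Therefore
\begin{equation}\label{sizes}
\alpha^2,\ \beta^2,\ |b|=O(\eps),\qquad \frac{|b|^2}t=O(\eps^2),\qquad
(\alpha-\beta)^2\le\frac{4|b|^2}{\alpha^2}\le8\eps t .
\end{equation}
The Hessian form of $\Phi$ is $H(\xi-\eta)\cdot(\xi-\eta)+\eps|\eta|^2$, where
\[
H=-2N\eps\,e\otimes e+\frac{\omega'}t(\mathrm{Id}-e\otimes e).
\]
We have $\tr H\le(N-1)/t$ and, since $p-q=2\omega'e-b$,
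\[
H(p-q)\cdot(p-q)\le-2N\eps(2\omega'-b\cdot e)^2+\frac{|b|^2}t=-8N\eps+O(\eps^2).
\]
Now add up \eqref{CI} for the pairs $(\xi,\eta)=(\alpha e_j,\beta e_j)$, where
$e_1,\dots,e_N$ is the standard basis, and for $(\xi,\eta)=(p,q)$. By \eqref{sizes},
\begin{align*}
F(p,X)+F(q,Y)
&\le(\alpha-\beta)^2\tr H+H(p-q)\cdot(p-q)+\eps(N\beta^2+|q|^2)+O(\eps^2)\\
&\le8(N-1)\eps-8N\eps+\eps+O(\eps^2)=-7\eps+O(\eps^2).
\end{align*}
The right-hand side of \eqref{lower} is $\Lambda\,O(\eps^{3/2})$, so this is
impossible for small $\eps$.
\end{proof}

With this bound the equation is uniformly elliptic, and the rest is standard.

\begin{lemma}\label{le:reg}
Under the assumptions of Proposition \ref{pr:key}, $u$ is strictly spacelike in
$B_R(x_0)$. If $\rho=0$ there, then $u$ is a smooth classical solution in $B_R(x_0)$.
\end{lemma}

\begin{proof}
By Lemma \ref{le:var}(i), $-\dv\n G(\n u)=\rho$ weakly in $B_R(x_0)$. On smaller
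balls, the quotients $u_h=(u(\cdot+he_j)-u)/h$ thus solve
$-\dv(A_h\n u_h)=\partial_j\rho_h$, where
\[
A_h=\int_0^1\n^2G(\n u+sh\n u_h)\,ds,\qquad \rho_h=\int_0^1\rho(\cdot+she_j)\,ds .
\]
Here $|u_h|\le1$, $|\rho_h|\le\Lambda$ and $\mathrm{Id}\le A_h\le C\,\mathrm{Id}$,
uniformly in $h$. Under these conditions the De Giorgi-Nash theorem
\cite[Theorem 8.24]{GT} bounds $u_h$ in $C^{0,\gamma}_{\rm loc}$ for some
$\gamma>0$. Hence $u\in C^{1,\gamma}_{\rm loc}$. If $\rho=0$, the interior Schauder
estimates give $u\in C^\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:bdd}]
By \eqref{sup} we can fix $R>2\|u\|_\infty$. There is no light segment of length
$R$, so Proposition \ref{pr:key} and Lemma \ref{le:reg} apply at every $x_0$. Thus
$u$ is strictly spacelike in $\RN$. It is a weak solution by
Lemma \ref{le:var}(i) and (ii).
\end{proof}

\section{The potential of $k$ point charges}\label{se:pts}

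In this section $\rho=\sum_ia_i\delta_{x_i}$. Let $\Sigma\subset\Gamma$ be the
union of $P$ and of those segments $\overline{x_ix_j}$ which are light segments of
$u$. The first lemma is a case of \cite[Theorem 3.2]{BS}. As there, the proof is a
comparison with a radial barrier.

\begin{lemma}\label{le:light}
Every light segment of $u$ lies in $\Sigma$. Consequently $u$ is a smooth, strictly
spacelike classical solution in $\RN\setminus\Sigma$.
\end{lemma}

\begin{proof}
Since $u$ is bounded, every light segment lies in a maximal one $\overline{y_0y_1}$,
say with $u(y_1)>u(y_0)$. Suppose that $y_1\notin P$. Take $z$ inside the segment,
so close to $y_1$ that $B_r(z)$ misses $P$, where $r=2|y_1-z|$. On $\partial B_r(z)$
we have $u(x)-u(z)<r$. Indeed, equality would give $u(x)-u(y_0)=|x-z|+|z-y_0|$, and
then $\overline{y_0x}$ would be a longer light segment containing $\overline{y_0y_1}$.

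Let $\psi(x)=u(z)+\omega(t)$, where $t=|x-z|$, $\omega(t)=t-\eps t^{2N}$ and $\eps$
is small. Then $u\le\psi$ at $z$ and on $\partial B_r(z)$, while $u(y_1)>\psi(y_1)$.
So $u-\psi$ has a local maximum in $B_r(z)\setminus\{z\}$. This contradicts
Lemma \ref{le:visc} with $\Lambda=0$, because
\[
F(\n\psi,\n^2\psi)=\omega''+\frac{N-1}t(1-\omega'^2)\omega'
\le\omega''+\frac{2(N-1)}t(1-\omega')=-2N\eps t^{2N-2}<0 .
\]
Hence $y_1\in P$, and the same argument for $-u$ gives $y_0\in P$. Finally,
Lemma \ref{le:reg} applies at each $x_0\notin\Sigma$ if $R$ is small.
\end{proof}

Next we show that light segments carry no charge.

\begin{lemma}\label{le:remov}
We have $\dv\D=0$ in the sense of distributions in $\RN\setminus P$.
\end{lemma}

\begin{proof}
If $\zeta\in\Lip_c$ vanishes on $\Sigma$, its truncations
$\operatorname{sign}(\zeta)(|\zeta|-\delta)^+$ are supported away from $\Sigma$. So
Lemma \ref{le:light} and dominated convergence give
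\begin{equation}\label{van}
\irn\D\cdot\n\zeta\,dx=0 .
\end{equation}
It suffices to prove the lemma near a point of $\Sigma\setminus P$, say $0$. By the
triangle inequality, all light segments having $0$ as an interior point are
collinear. Subtract $u(0)$ from $u$, and choose coordinates $x=(x',s)$ and $r>0$ so
that $u(0,s)=s$ for $|s|\le3r$ and $\Sigma\cap B_r=\{x'=0\}\cap B_r$. In $B_r$, the
function
\[
d(x)=|x+2re_N|-2r-u(x)
\]
vanishes on $\Sigma$. Since $u(x)\le|x+3re_N|-3r$, it satisfies
\[
d(x)\ge|x+2re_N|+r-|x+3re_N|\ge c|x'|^2 .
\]
Moreover,
\[
\D\cdot\n d\le\frac{|\n u|-|\n u|^2}{\sqrt{1-|\n u|^2}}\le\sqrt{1-\partial_su},
\qquad \int_{-r}^r\big(1-\partial_su(x',s)\big)\,ds\le2|x'| .
\]
Let $0\le\psi\in C_c^\infty(B_r)$ and take $\zeta=\psi\min\{d/\delta^2,1\}$ in
\eqref{van}. By the Cauchy-Schwarz inequality in $s$,
\[
-\int\min\{d/\delta^2,1\}\,\D\cdot\n\psi\,dx
=\frac1{\delta^2}\int_{\{d<\delta^2\}}\psi\,\D\cdot\n d\,dx
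\le\frac C{\delta^2}\int_{|x'|<C\delta}|x'|^{1/2}\,dx'\le C\delta^{N-5/2}.
\]
As $N\ge3$, letting $\delta\to0$ yields $\int\D\cdot\n\psi\,dx\ge0$. The same
argument for $-u$ gives the opposite inequality. Every test function is a difference
of two nonnegative ones, so the proof is complete.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:pts}]
The first assertion is given by Lemmas \ref{le:light} and \ref{le:remov}. From
\eqref{sup} and $I(u)\le0$ we get
\[
\|u\|_\infty^N\le C(N)\|\n u\|_2^2\le2C(N)\|u\|_\infty\sum_i|a_i| .
\]
So, for a suitable $c_N$, \eqref{small} implies $2\|u\|_\infty<|x_i-x_j|$ for all
$i\ne j$. Then $\Sigma=P$, as is also the case when $k=1$, and Lemma \ref{le:light}
gives the regularity in $\RN\setminus P$.

It remains to find the limit of $|\n u|$ at a charge. This is Ecker's result
\cite{E}, and we include a proof in our setting. We may assume that $x_i=0$ and
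$a_i>0$. Let $\rho'=\rho-a_i\delta_0$ and $v=\phi_{\rho'}$. By what we have just
proved, $v$ is a smooth, strictly spacelike solution outside $P\setminus\{0\}$
(if $k=1$, then $v=0$).

\medbreak
\noindent{\it Claim 1: $u-v<m:=u(0)-v(0)$ in $\RN\setminus P$.}
We have $u\ne v$, since otherwise Lemma \ref{le:var}(i), used near $0$ for both
$\rho$ and $\rho'$, would give $a_i=0$. Adding $I_\rho(u)<I_\rho(v)$ and
$I_{\rho'}(v)<I_{\rho'}(u)$ shows that $m>0$. Let $\zeta=(u-v-m)^+\in\Lip_c$.
Passing from $(u,v)$ to $(u-\zeta,v+\zeta)$ exchanges the two gradients on
$\{\zeta>0\}$, and $\zeta(0)=0$. Hence
\[
I_\rho(u-\zeta)+I_{\rho'}(v+\zeta)=I_\rho(u)+I_{\rho'}(v),
\]
and uniqueness forces $\zeta=0$. In the connected set $\RN\setminus P$, the function
$u-v\le m$ solves a linear elliptic equation $\dv(A\n(u-v))=0$ with smooth
coefficients. It tends to $0<m$ at infinity, so the strong maximum principle proves
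the claim.

From now on we subtract constants so that $u(0)=v(0)=0$. Thus $u<v$ in
$\RN\setminus P$. We work in a small closed ball $\overline B_R$ containing no other
charge, and write $r=|x|$.

\medbreak
\noindent{\it Claim 2: $u(x)=-r+o(r)$ as $x\to0$.}
Fix $\theta\in(0,1)$, and let $\psi_\tau=(1-\tau)v-\tau r$ for $0\le\tau\le\theta$.
Near $0$, $|\n\psi_\tau|$ is bounded away from $1$, uniformly in $\tau$. Also
$|\n\psi_\tau-\n v|\le2\tau$ and $F(\n v,\n^2v)=0$. Hence, if $R$ is small,
\[
F(\n\psi_\tau,\n^2\psi_\tau)\le C\tau-\tau(1-|\n\psi_\tau|^2)\frac{N-1}r
\le-\frac{c\tau}r\qquad\text{for }0<r\le R .
\]
By Claim 1 there is $\tau_0\in(0,\theta)$ with $u\le\psi_{\tau_0}$ on $\partial B_R$.
We now let $\tau$ vary slowly between $\tau_0$ and $\theta$, by setting
\[
\psi(x)=\psi_{\tau(r)}(x),\qquad
\tau(r)=\theta-(\theta-\tau_0)(r/R)^\delta,\qquad 0<\delta<1 .
\]
Since $r|\tau'|+r^2|\tau''|\le2\delta$ and $|v+r|\le2r$, the derivatives of $\tau$
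contribute $O(\delta)$ to $\n\psi$ and $O(\delta/r)$ to $\n^2\psi$. So
$F(\n\psi,\n^2\psi)\le(C\delta-c\tau_0)/r<0$ for small $\delta$. As $u\le\psi$ at $0$
and on $\partial B_R$, Lemma \ref{le:visc} gives $u\le\psi$ in $B_R$. Thus
$\limsup_{x\to0}u/r\le1-2\theta$. Since $\theta<1$ is arbitrary and $u\ge-r$, the
claim follows.

\medbreak
\noindent{\it Claim 3: $x\cdot\n u-u\le C\sqrt{r^2-u^2}$ near $0$.}
This is a version of the gradient estimate of Cheng and Yau \cite{CY}. Give
$\RN\times\R$ the Minkowski product $[(x,t),(y,s)]=x\cdot y-ts$. For $\eps\ge0$, the
graph of $u+\eps$ over $\overline B_R\setminus\{0\}$ has position vector
$Z=(x,u+\eps)$, unit normal $\nu=(\n u,1)/\sqrt{1-|\n u|^2}$ and shape operator
$S=d\nu$. Put
\[
h_\eps=[Z,\nu]=\frac{x\cdot\n u-u-\eps}{\sqrt{1-|\n u|^2}},\qquad
g_\eps=\frac{[Z,Z]+\eps^2}2+\eps R=\frac{r^2-u^2}2+\eps(R-u).
\]
There are no light segments, so $g_\eps\ge g_0>0$. The graph has zero mean curvature.
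Therefore $\Delta Z=0$ and $\Delta\nu=|S|^2\nu$ in its induced Riemannian metric, and
in that metric
\[
\operatorname{grad}g_\eps=Z^\top,\qquad\Delta g_\eps=N,\qquad
\operatorname{grad}h_\eps=SZ^\top,\qquad\Delta h_\eps=|S|^2h_\eps,
\]
where $Z^\top=Z+h_\eps\nu$ is the tangential part of $Z$.

Let $\lambda>0$ be so large that $h_0\le\lambda g_0$ on $\partial B_R$. For $\eps>0$
we show that
\[
h_\eps\le\lambda g_\eps+N/\lambda\qquad\text{in }\overline B_R\setminus\{0\}.
\]
This holds on $\partial B_R$, and also for $r<\eps/2$, where $h_\eps<0$. If it fails,
then $h_\eps-\lambda g_\eps$ has an interior maximum, at which $h_\eps>N/\lambda$ and
$SZ^\top=\lambda Z^\top$. There $Z^\top\ne0$, because $Z=-h_\eps\nu$ would give
$u+\eps<-r$. So $|S|\ge\lambda$, and
$\Delta(h_\eps-\lambda g_\eps)\ge\lambda^2h_\eps-\lambda N>0$, which is impossible at
a maximum.

Now let $\eps\to0$. For $x$ near $0$ we may take $\lambda=g_0(x)^{-1/2}$, and we
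obtain $h_0\le(N+1)\sqrt{g_0}$. This proves Claim 3.

\medbreak
Claims 2 and 3 give $x\cdot\n u\le-r+o(r)$. Hence $|\n u(x)|\to1$ as $x\to0$.
\end{proof}

\end{document}
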